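# Uniqueness of infinite clusters in directed and bidirectional $k$-neighbor graphs in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coupier, Henry, Jahnel and Köppl proved that the undirected $2dp$-neighbor graph on $\mathbb Z^d$ has at most one infinite cluster. For forward and strong clusters of the directed graph they proved uniqueness when $d=2$ and $p\ge1/2$. For every $d\ge2$, we prove uniqueness of strong and bidirectional clusters at every $p$, and of forward clusters at every non-critical $p$. We also show that the forward and strong thresholds coincide, and that local uniqueness holds with exponentially high probability throughout the supercritical phase of the directed graph. The proofs use a Burton–Keane argument for directed graphs and a renormalization that does not need the FKG inequality.

## 1. Introduction

### The model

Let $d\ge2$ and $p\in[0,1]$. Each $x\in\mathbb Z^d$ independently chooses an *out-set* $A_x$ of nearest neighbors. It takes $\lfloor2dp\rfloor$ of them uniformly at random, and one more uniform neighbor with probability $2dp-\lfloor2dp\rfloor$ [8, 12]. Call the resulting law $\mathbb P_p$.

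The *directed* graph has the open edge $(x,y)$, with tail $x$, when $y\in A_x$. The *undirected* graph contains $\{x,y\}$ when at least one of $(x,y),(y,x)$ is open. The *bidirectional* graph contains it when both are.

Write $x\to y$ if there is an open directed path from $x$ to $y$, possibly of length zero. The forward cluster of $x$ is $\mathcal C^+(x)=\{y:x\to y\}$, its backward cluster is $\mathcal C^-(x)=\{y:y\to x\}$, and its strong cluster is their intersection. Its undirected cluster is $\mathcal C^{\rm U}(x)$.

Let $N^{\rm U},N^{\rm B},N^{\rm S}$ be the numbers of infinite undirected, bidirectional and strong clusters. As in [9], let $N^{\rm D}$ be the number of infinite forward clusters modulo finite symmetric differences. Let $\theta^*(p)$ be the probability that the corresponding cluster of the origin $o$ is infinite, and put $p_c^*=\inf\{p:\theta^*(p)>0\}$ and $p_c=p_c^{\rm D}$. Finally, $\Lambda_r=\{-r,\dots,r\}^d$ and $\partial\Lambda_r=\Lambda_r\setminus\Lambda_{r-1}$.

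### Previous results

Coupier, Henry, Jahnel and Köppl [9, Theorem 2.1] proved that almost surely

- $N^{\rm U}\le1$ for all $d\ge2$ and all $p$;
- $N^{\rm D}\le1$ and $N^{\rm S}\le1$ for $d=2$ and $p\ge1/2$.

They left open [9, §2.3] the directed statements for $d\ge3$, the planar ranges $[p_c^*,1/2)$, and the bidirectional graph in every dimension. It is known that $p_c<1/2$ for all $d\ge2$ [8, Corollary 2.4], and that $p_c\le1/d$ [13].

For *independent* directed edges, Liu, Rolla and Shi [14] proved supercritical uniqueness of forward and strong clusters, and equality of their thresholds, on amenable transitive graphs. They use the FKG inequality and the fact that a forward cluster has the law of a Bernoulli cluster. Neither holds in the present model. Campbell, Deane and Quas [6, §5] showed that the usual Burton–Keane count fails for strong clusters.

### New results

**Theorem 1.** *Let $d\ge2$.*

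*(a) For every $p\in[0,1]$, almost surely $N^{\rm S}\le1$ and $N^{\rm B}\le1$.*

*(b) For every $p>p_c$, almost surely $N^{\rm D}=N^{\rm S}=1$. In particular $p_c^{\rm S}=p_c^{\rm D}$, and $N^{\rm D}\le1$ almost surely for every $p\ne p_c$.*

Part (b) follows from a quantitative statement.

**Theorem 2.** *Let $d\ge2$ and $p_0\in(p_c,1]$. There are $c,C>0$ such that the following hold for all $p\in[p_0,1]$ and $r\ge1$.*

*(a) With probability at least $1-Ce^{-cr}$, for all $x,y\in\Lambda_r$ with $x\to\partial\Lambda_{2r}$ and $\partial\Lambda_{2r}\to y$, there is an open directed path from $x$ to $y$ inside $\Lambda_{2r}$.*

*(b) If $\mathcal C$ is any of $\mathcal C^+(o)$, $\mathcal C^-(o)$, $\mathcal C^{\rm U}(o)$, then*
$$\mathbb P_p(\mathcal C\cap\partial\Lambda_r\ne\emptyset,\ |\mathcal C|<\infty)\le Ce^{-cr}.$$

**Corollary 3.** *Let $d\ge2$.*

*(a) For $*\in\{\rm D,S,B\}$, the function $\theta^*$ is continuous on $[0,1]\setminus\{p_c^*\}$.*

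*(b) The functions $\theta^{\rm D},\theta^{\rm S},\theta^{\rm U}$ are infinitely differentiable on $(p_c,1)\setminus\frac1{2d}\mathbb Z$.*

*(c) For $p\ge(d+1)/(2d)$, with probability at least $1-Ce^{-cr}$, any two vertices of $\Lambda_r$ are connected inside $\Lambda_{2r}$ in the undirected graph.*

In [9], smoothness is proved for $\theta^{\rm U}$ above $1/2$, and (c) is proved for $p>(d+1)/(2d)$.

One case remains open: **we do not prove $N^{\rm D}\le1$ at $p=p_c$.** That statement is trivial if $\theta^{\rm D}(p_c)=0$. The exception never affects the $k$-neighbor graphs with integer $k$; see the remark at the end.

The only model-specific input to Theorems 1 and 2 is the bound $p_c<1/2$ from [8].

## 2. A Burton–Keane argument for directed graphs

In this section $G$ is a directed graph on $\mathbb Z^d$ with nearest-neighbor edges. Write $G[S]$ for the induced subgraph and $G-S=G[\mathbb Z^d\setminus S]$. A set $S$ is *strongly connected* if $G[S]$ is. We regard the bidirectional graph as a directed graph whose edges carry both orientations, so that its strong components are its clusters. Put $K=\lceil2dp\rceil$.

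**Proposition 4.** *In each of the following cases, $G$ almost surely has at most one infinite strong component.*

- *(S) $G$ is the directed $2dp$-neighbor graph and $K\ge2$.*
- *(B) $G$ is the bidirectional $2dp$-neighbor graph and $K\ge3$.*
- *(I) The law of $G$ is translation invariant, ergodic and insertion tolerant. The last condition means that adding any fixed directed edge maps events of positive probability to events of positive probability.*

Case (I) is not needed later, but it has the same proof. The scheme is that of Burton and Keane [5], and the idea of rewiring out-sets comes from [9]. The new ingredient is the counting lemma. It uses dominators in a graph and in its reversal, a device from the algorithmic study of strong articulation points [11].

### Counting

A *cube* is a translate of $\{1,\dots,2\ell\}^d$ with $\ell\ge1$. A cube $Q$ is a *junction* if it is strongly connected and there are disjoint infinite sets $Y_1,\dots,Y_4\subset\mathbb Z^d\setminus Q$ such that

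- (J1) each $Q\cup Y_i$ is strongly connected;
- (J2) for $i<j$, there is no path from $Y_j$ to $Y_i$ in $G-Q$.

**Lemma 5.** *A family of pairwise disjoint junctions contained in $\Lambda_r$ has at most $2|\partial\Lambda_{r+1}|$ members.*

*Proof.* By (J1), a junction and its sets $Y_i$ lie in one strong component $H$ of $G$, and each $Y_i$ meets $Z=H\cap\partial\Lambda_{r+1}$. Fix such an $H$ and a vertex $b\in Z$. It suffices to show that at most $2|Z|$ members of the family lie in $H$.

By (J2), $G-Q$ cannot contain both a path from $Y_3\cup Y_4$ to $b$ and a path from $b$ to $Y_1\cup Y_2$. Call $Q$ *outward* if there is no path of the second kind. We show that at most $|Z|$ junctions are outward. The others become outward when all edges are reversed and the $Y_i$ are listed in the opposite order, so they obey the same bound.

For outward $Q$, set
$$Z(Q)=\{x\in Z:\text{ every path from $b$ to $x$ meets }Q\}.$$
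This set meets both $Y_1$ and $Y_2$, so $|Z(Q)|\ge2$.

Suppose $Q\neq Q'$ are outward and $x\in Z(Q)\cap Z(Q')$. Take a path $\pi$ from $b$ to $x$. It meets both cubes, say $Q$ first. Thus
$$\text{some path from $b$ to $Q$ avoids }Q'. \tag{1}$$
The last vertex of $\pi$ in $Q\cup Q'$ lies in $Q'$. Otherwise (1), the strong connectivity of $Q$ and the final segment of $\pi$ would give a path from $b$ to $x$ avoiding $Q'$.

Hence some path from $Q'$ to $x$ avoids $Q$. Since $Q'$ is strongly connected and $x\in Z(Q)$, every path from $b$ to $Q'$ meets $Q$. Therefore $Z(Q')\subset Z(Q)$.

This inclusion is strict. Indeed, $Q'$ is strongly connected and disjoint from $Q$, so by (J2) it misses $Y_i$ for some $i\in\{1,2\}$. By (1) and (J1), every vertex of this $Y_i$ is reachable from $b$ in $G-Q'$. The vertices of $Y_i\cap Z$ thus lie in $Z(Q)\setminus Z(Q')$.

The sets $Z(Q)$ are therefore distinct subsets of $Z$, each of size at least two, and any two are nested or disjoint. Such a family has at most $|Z|-1$ members. ∎

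### Rewiring

In cases (S) and (B), a *modification in $Q$* replaces the out-sets of the vertices of $Q$ by sets of $K$ neighbors. In case (I), it adds all edges inside $Q$. We use the following principle.

> **(M)** If, with positive probability, $G$ has a modification in some cube that lies in the event $E$, then $E$ has positive probability.

There are countably many cubes, so it suffices to consider a fixed one. In case (I), (M) is then insertion tolerance. In the other cases, every choice of the new out-sets has positive probability, independently of the out-sets outside $Q$.

**Lemma 6.** *Let $Q$ be a cube, let $F\subset Q$, and let $C_1,\dots,C_j$ be distinct infinite strong components of $G-F$, each meeting $Q$. There are infinite sets $Y_i\subset C_i\setminus Q$ and a modification $G'$ in $Q$ such that*

- *$G'-Q=G-Q$;*
- *$Q$ and all the sets $Q\cup Y_i$ are strongly connected in $G'$.*

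*For each $i$, we may also require $Y_i$ to contain one prescribed infinite strongly connected subset of $C_i\setminus Q$, if there is one.*

*Proof.* For an edge $(v,w)$ of $G[C_i]$ with $v\in Q$ and $w\notin Q$, consider the set of vertices reachable from $w$ in $G[C_i\setminus Q]$. These finitely many sets cover $C_i\setminus Q$, as one sees by taking the last exit of a path from $Q$. Choose $(v_i,w_i)$ so that the corresponding set $Y_i$ is infinite and contains the prescribed subset, if any. The vertices $v_i$ are distinct, because the $C_i$ are disjoint.

The lattice cube $Q$ has a Hamiltonian cycle, since it contains a spanning $2\ell\times(2\ell)^{d-1}$ grid.

In case (S), give each $v\in Q$ an out-set containing its successor on this cycle, and also $w_i$ if $v=v_i$. This is possible since $K\ge2$. In case (I), add all edges inside $Q$. In both cases $Q$ becomes strongly connected and reaches all of $Y_i$ within $Q\cup Y_i$. Conversely, each $y\in Y_i$ has a path to $v_i$ in $G[C_i]$. Until this path first enters $Q$, it stays in $Y_i$ and uses edges with tails outside $Q$. These edges are unchanged.

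In case (B), give each $v\in Q$ an out-set containing its two neighbors on the cycle, and also $w_i$ if $v=v_i$. This is possible since $K\ge3$. The cycle and the edges $\{v_i,w_i\}$ are then bidirectional, and each $Y_i$ is connected. ∎

*Proof of Proposition 4.* **Step 1: almost surely there are no junctions.** The event that a given cube is a junction is a projection of a Borel set, so it is measurable after completion. The box $\Lambda_r$ contains order $r^d$ disjoint translates of this cube. By Lemma 5, only $O(r^{d-1})$ of them are junctions. Take expectations and let $r\to\infty$.

**Step 2: almost surely, for every finite $F$, the graph $G-F$ has at most three infinite strong components.** Suppose it has four. Reachability is a partial order on strong components. We can therefore label them $C_1,\dots,C_4$ so that $G-F$ has no path from $C_j$ to $C_i$ for $i<j$. Take a cube $Q\supset F$ meeting all four. Lemma 6 gives a modification in which $Q$ is a junction. By (M) and Step 1, this situation has probability zero.

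**Step 3: merging.** By ergodicity, the number of infinite strong components of $G$ is almost surely constant. Assume it is nonzero. By Step 2, we can choose a finite $F$ that maximizes the number $j\ge1$ of infinite strong components of $G-F$. Call these $C_1,\dots,C_j$, and take a cube $Q\supset F$ meeting all of them.

Every infinite strong component of $G-Q$ lies in some $C_i$. We claim that no $C_i$ contains two of them. Otherwise, put $F'=F\cup(Q\cap C_i)$. The sets $C_l$ with $l\ne i$ remain strong components of $G-F'$. Any closed walk in $G-F'$ that meets $C_i$ stays in $C_i$, and hence avoids $Q$. So the two components inside $C_i$ remain distinct in $G-F'$. This gives $j+1$ infinite strong components, contradicting maximality.

Apply Lemma 6 with $Y_i$ containing the infinite strong component of $G-Q$ inside $C_i$, when there is one. In $G'$, the strong component containing $Q$ is infinite and contains every infinite strong component of $G'-Q$. It is therefore the only infinite strong component of $G'$. By (M), the almost sure constant is $1$. ∎

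*Proof of Theorem 1(a).* Only the small values of $K$ remain. There are at most $2d(2d-1)^{\ell-1}$ self-avoiding paths of length $\ell$ from $o$. Each is open in the directed graph with probability $p^\ell$. Hence $p_c\ge1/(2d-1)$, and $N^{\rm S}=0$ when $K\le1$.

When $K\le2$, each such path is bidirectional with probability at most $\binom{2d}2^{-(\ell-1)}$. Their expected number is at most $2d\cdot d^{1-\ell}$, which tends to zero. Hence $N^{\rm B}=0$. ∎

## 3. Renormalization without positive association

Fix $p_0\in(p_c,1]$. We adapt the renormalization of Grimmett and Marstrand [10], from which we take the ideas of seeds, steering and sprinkling. Their argument uses the FKG inequality through the square-root trick. Lemma 9 replaces that step.

### Local laws

A *local law* $\mu$ is a probability measure on sets of neighbors of $o$. Under $\mathbf P_\mu$, the sets $A_x-x$ are independent with law $\mu$. We say that $\mu$ *percolates* if $\mathbf P_\mu(|\mathcal C^+(o)|=\infty)>0$. It is *symmetric* if it is invariant under permutations and sign changes of the coordinates. Let $\mu_p$ be the local law of $\mathbb P_p$.

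We use two operations on local laws:

- $\mu^{+t}$ adds each neighbor independently with probability $t$;
- $\mu^{-s}$ *kills* the vertex with probability $s$, replacing its out-set by $\emptyset$.

Write $S\xrightarrow{D}T$ if some open path from $S$ to $T$ uses only edges with tails in $D$. This event depends only on the out-sets in $D$. Write $\mu\preceq\mu'$ if $\mu(A\cap H\ne\emptyset)\le\mu'(A\cap H\ne\emptyset)$ for every set $H$ of neighbors of $o$.

The next lemma is the comparison principle of [3, Theorem 2.1]; see also [15]. We include the proof for the events we need.

**Lemma 7.** *If $\mu\preceq\mu'$ and $D$ is finite, then $\mathbf P_\mu(S\xrightarrow DT)\le\mathbf P_{\mu'}(S\xrightarrow DT)$.*

*Proof.* Change the law at one vertex $x\in D$ at a time, conditioning on all other out-sets. A self-avoiding path uses at most one edge with tail $x$. So either the event holds whatever $A_x$ is, or it holds exactly when $A_x$ meets a set determined by the other out-sets. ∎

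We first find a weaker law that tolerates killing and leaves room for sprinkling. The proof uses the method of Aizenman and Grimmett [2].

**Lemma 8.** *There are $\eta,s\in(0,1)$ and a symmetric local law $\nu$ such that*

1. *$\nu^{+\eta}\preceq\mu_p$ for all $p\ge p_0$;*
2. *$\nu(A=\emptyset)\ge s$;*
3. *$\nu^{-s}$ percolates.*

*Proof.* Choose $q$ with $p_c<q<\min(p_0,1/2)$, and put $k=\lfloor2dq\rfloor\le d$. For nonempty $H$, the probability $\mu_p(A\cap H=\emptyset)$ is the linear interpolation at $j=2dp$ of
$$j\mapsto\binom{2d-|H|}{j}\Big/\binom{2d}{j}.$$
It decreases strictly until it reaches zero. So for some $\eta\in(0,1/4]$ and all nonempty $H$,
$$\mu_{p_0}(A\cap H=\emptyset)\le(1-3\eta)^{2d}\,\mu_q(A\cap H=\emptyset).$$
Hence $\mu_q^{+3\eta}\preceq\mu_p$ for all $p\ge p_0$.

For $r\ge1$, $t\in[\eta,2\eta]$ and $\sigma\in[0,1/2]$, let $f_r(t,\sigma)$ be the probability of $E=\{o\to\mathbb Z^d\setminus\Lambda_r\}$ for the law $(\mu_q^{+t})^{-\sigma}$. Realize this law by independent out-sets $A_x$ of law $\mu_q$, Bernoulli($t$) bits $\zeta_e$ on the directed edges, and killing bits on the vertices. An edge $(x,y)$ is open if $x$ is alive and either $y\in A_x$ or $\zeta_{(x,y)}=1$. Russo's formula gives
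$$\partial_tf_r=\sum_e\mathbf P(\zeta_e\text{ is pivotal}),\qquad-\partial_\sigma f_r=\sum_{x\in\Lambda_r}\mathbf P(\text{the killing bit at $x$ is pivotal}).$$

For each $x\in\Lambda_r$, fix a translate $Q_x\subset\Lambda_r$ of $\{0,1\}^d$ containing $x$. Suppose that $x$ is pivotal and alive. Then $E$ occurs, and every path realizing it visits $x$.

Each $y\in Q_x$ has $d\ge k$ neighbors in $Q_x$. Replace $A_y$ by $k$ of them, and set $\zeta_e=0$ for all $e$ with tail in $Q_x$. Now no open edge leaves $Q_x$. A path realizing $E$ would have to avoid $Q_x$, and so would have been open before. Hence $E$ fails. If we instead set all these bits to $1$, every formerly open edge is open and $E$ occurs. Switching the bits one at a time, we find a configuration in which one of them is pivotal.

We changed only the out-sets in $Q_x$ and the bits $\zeta_e$ with tails there. Every possible assignment of these variables has probability at least some $a=a(d,q,\eta)>0$. Conditioning on all other variables gives
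$$\tfrac a2\,\mathbf P(\text{the killing bit at $x$ is pivotal})\le\sum_{e\text{ with tail in }Q_x}\mathbf P(\zeta_e\text{ is pivotal}).$$
Each $e$ occurs for at most $3^d$ vertices $x$. So $-\partial_\sigma f_r\le C_1\partial_tf_r$, where $C_1\ge1$ does not depend on $r,t,\sigma$. Integrating along a line segment,
$$f_r(2\eta,\eta/C_1)\ge f_r(\eta,0)\ge\theta^{\rm D}(q)>0 .$$
Thus $(\mu_q^{+2\eta})^{-\eta/C_1}$ percolates.

Take $s=\eta/(2C_1)$ and $\nu=(\mu_q^{+2\eta})^{-s}$. Then $\nu^{-s}$ stochastically dominates $(\mu_q^{+2\eta})^{-2s}$, and $\nu^{+\eta}$ is stochastically dominated by $\mu_q^{+3\eta}$. All three properties follow. ∎

Fix $\nu,\eta,s$ for the rest of this section.

### A replacement for the square-root trick

The *facets* of $\Lambda_n$ are the $J=d2^d$ sets
$$T_{i,\tau}=\{x\in\Lambda_n:\ \tau_ix_i=n,\ \tau_jx_j\ge0\text{ for all }j\},\qquad1\le i\le d,\quad\tau\in\{\pm1\}^d.$$
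They cover $\partial\Lambda_n$, and the symmetries of $\Lambda_n$ permute them transitively.

Under $\mathbf P_{\nu,\rho}$, the out-sets have law $\mathbf P_\nu$, and each vertex is independently *marked* with probability $\rho$. Let $M$ be the set of marked vertices.

We use Reimer's inequality [16]: on a finite product of finite probability spaces, $\mathbf P(E\,\square\,F)\le\mathbf P(E)\mathbf P(F)$ for all events $E,F$. Here $E\,\square\,F$ is the event that $E$ and $F$ are certified by disjoint sets of coordinates.

**Lemma 9.** *For every $\varepsilon\in(0,1)$ there is $m\ge1$ such that, for every $\rho\in(0,1]$, there is $n>m$ with*
$$\mathbf P_{\nu,\rho}\big(\Lambda_m\xrightarrow{\Lambda_n}M\cap T\big)\ge1-\varepsilon\quad\text{for every facet $T$ of }\Lambda_n .$$

*Proof.* Choose an integer $h\ge1$ with $(2J)^{-1/h}\ge1-\varepsilon$, and put $\delta=s^{hJ}/2$.

Sample from $\mathbf P_{\nu,\rho}$. Then kill each vertex independently with probability $s$, erasing both its out-set and its mark. The out-sets of the killed configuration have law $\nu^{-s}$, which percolates. By ergodicity there is $m$, not depending on $\rho$, such that with probability greater than $1-\delta/2$ some vertex of $\Lambda_m$ has an infinite forward cluster after killing.

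**Step 1: reaching a mark.** In the killed configuration, for $n>m$, let
$$X_n=\{y\in\partial\Lambda_n:\Lambda_m\xrightarrow{\Lambda_{n-1}}y\}.$$
This set is independent of the variables on $\partial\Lambda_n$. If all its vertices are killed, then $X_{n+1}=\emptyset$. So for every $\ell$,
$$s^\ell\,\mathbf P(1\le|X_n|\le\ell)\le\mathbf P(X_n\ne\emptyset,\ X_{n+1}=\emptyset).$$
The events on the right are disjoint for different $n$, so the left side tends to zero as $n\to\infty$. The probability that $X_n$ contains no surviving mark is at most
$$\delta/2+\mathbf P(1\le|X_n|\le\ell)+\big(1-\rho(1-s)\big)^\ell .$$
Choose $\ell$, and then $n$, so that this is at most $\delta$.

**Step 2: many disjoint paths.** This step follows an idea of [1]. In the configuration before killing, let $R$ be the largest number of vertex-disjoint open paths in $\Lambda_n$ from $\Lambda_m$ to $M\cap\partial\Lambda_n$. If $R<hJ$, Menger's theorem gives a set of fewer than $hJ$ vertices meeting all such paths. With conditional probability at least $s^{hJ}$, all of them are killed, and then $X_n$ contains no surviving mark. So $s^{hJ}\mathbf P(R<hJ)\le\delta$, that is, $\mathbf P(R\ge hJ)\ge1/2$.

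**Step 3: one facet.** Define $R_T$ like $R$, with target $M\cap T$. By the pigeonhole principle and symmetry, $\mathbf P(R_T\ge h)\ge1/(2J)$ for every facet $T$.

Regard the out-set and mark of a vertex as one coordinate. Vertex-disjoint paths to marked vertices are certified by disjoint sets of coordinates. Reimer's inequality, applied repeatedly, gives
$$\frac1{2J}\le\mathbf P(R_T\ge h)\le\mathbf P(R_T\ge1)^h .$$
The choice of $h$ finishes the proof. ∎

The next lemma lets an exploration continue from a set whose out-sets have already been revealed.

**Lemma 10.** *Let $\varepsilon,m,\rho,n$ be as in Lemma 9. Let $\alpha\in(0,1)$ and $\gamma\in(0,1]$ satisfy $1-\alpha\le s^\gamma$, and let $W\supset\Lambda_m$ be deterministic. Modify $\mathbf P_{\nu,\rho}$ so that the edges with tails in $W$ are instead open independently with probability $\alpha$. Then, for each facet $T$, the event $W\xrightarrow{\Lambda_n}M\cap T$ has probability at least $1-\varepsilon^\gamma$.*

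*Proof.* Put $L=\infty$ if $W$ meets $M\cap T$. Otherwise, let $L$ be the number of $x\in W\cap\Lambda_n$ that have a neighbor $y\notin W$ with $y\xrightarrow{\Lambda_n\setminus W}M\cap T$. The variable $L$ depends only on the marks and on the out-sets outside $W$, so it has the same law under both measures.

Under $\mathbf P_{\nu,\rho}$, suppose that $L<\infty$ and that the $L$ counted vertices have empty out-sets. Then no open path in $\Lambda_n$ joins $\Lambda_m$ to $M\cap T$, because its last vertex in $W$ would be one of the counted vertices. Lemmas 8 and 9 therefore give $\mathbf E[s^L]\le\varepsilon$.

Under the modified measure, Jensen's inequality bounds the failure probability by
$$\mathbf E[(1-\alpha)^L]\le\mathbf E[s^{\gamma L}]\le\mathbf E[s^L]^\gamma\le\varepsilon^\gamma.\qquad∎$$

### Comparison with Bernoulli percolation

Given $n$, put $B_u=nu+\Lambda_n$ and $B_u^+=nu+\Lambda_{2n}$ for $u\in\mathbb Z^d$. For $U\subset\mathbb Z^d$, let $B_U$ and $B_U^+$ be the corresponding unions. Let $\mathbb Q_\beta$ denote undirected Bernoulli bond percolation with parameter $\beta$.

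**Proposition 11.** *For every $\beta\in(0,1)$ there are $n\ge1$ and $c_1>0$ such that the following hold for all $p\ge p_0$ and all finite $\Gamma\subset\mathbb Z^d$.*

*(a) For $U,V\subset\Gamma$,*
$$\mathbb P_p\big(B_U\xrightarrow{B_\Gamma^+}B_V\big)\ge\mathbb Q_\beta(U\leftrightarrow V\text{ in }\Gamma).$$

*(b) For $u,v\in\Gamma$, $x\in B_u^+$, and $y$ in or adjacent to $B_v^+$,*
$$\mathbb P_p\big(x\xrightarrow{B_\Gamma^+}y\big)\ge c_1\,\mathbb Q_\beta(u\leftrightarrow v\text{ in }\Gamma).$$

*Proof.* **Constants.** Put $\Delta=2d\cdot5^d$ and $\alpha=\eta/(3\Delta)$. Choose $\gamma$ as in Lemma 10, and then $\varepsilon$ with $\varepsilon^\gamma\le1-\beta$. Take $m$ from Lemma 9. Put $\alpha'=\alpha/|\Lambda_m|$ and $\rho=(\alpha')^{\kappa}$, where $\kappa$ is the number of directed edges inside $\Lambda_m$. Finally take $n$ from Lemma 9.

**An auxiliary graph.** Call an ordered pair $e=(u,v)$ of neighboring vertices of $\Gamma$ a *coarse edge*. Take the following independent variables:

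- *base* out-sets with law $\mathbf P_\nu$;
- for each coarse edge $e=(u,v)$ and each edge $f$ with tail in $B_u^+$, a Bernoulli($\alpha$) bit $\zeta_f^e$;
- for each coarse edge $e=(u,v)$, each $z\in B_v$ and each edge $f$ inside $z+\Lambda_m$, a Bernoulli($\alpha'$) bit $\xi_f^{e,z}$;
- for each edge $f$, a Bernoulli($\eta/3$) bit $\chi_f$.

Let $\widehat G$ contain $f$ if $f$ is a base edge or if one of the bits with subscript $f$ equals $1$. For each $f$, the parameters of these bits sum to at most
$$\Delta\alpha+\Delta|\Lambda_m|\alpha'+\eta/3=\eta .$$
So $\widehat G$ is stochastically dominated by $\mathbf P_{\nu^{+\eta}}$. By Lemmas 7 and 8, it suffices to prove both bounds for $\widehat G$.

For $e=(u,v)$, call $z\in B_v$ *$e$-marked* if all the bits $\xi^{e,z}_f$ equal $1$. These marks are independent and have probability $\rho$. An $e$-marked vertex $z$ reaches all of $z+\Lambda_m$ within that box.

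**The exploration.** We maintain a set $I\subset\Gamma$, points $z_u\in B_u$ for $u\in I$, and a finite set $W$, with three properties:

1. $z_u+\Lambda_m\subset W$ for all $u\in I$;
2. $B_U\xrightarrow{B_\Gamma^+}w$ in $\widehat G$ for all $w\in W$;
3. no base out-set outside $W$ has been revealed.

Start with $I=U$, $z_u=nu$ and $W=\bigcup_{u\in U}(nu+\Lambda_m)$.

At each step, take the first untested coarse edge $e=(u,v)$, in a fixed order, with $u\in I$ and $v\notin I$. Stop if there is none.

There is a facet $T$ with $z_u+T\subset B_v$. To see this, let $i$ be the coordinate in which $u$ and $v$ differ, and put $\tau_i=v_i-u_i$. For $j\ne i$, choose $\tau_j$ with $\tau_j(z_u-nu)_j\le0$. Then $T=T_{i,\tau}$ works.

To test $e$, explore the set $W'$ of vertices reachable inside $z_u+\Lambda_n$ from $W\cap(z_u+\Lambda_n)$, under the following rule. From a vertex of $W$, use the edges $f$ with $\zeta^e_f=1$. From any other vertex, use its base edges. This reveals only bits $\zeta^e$ and the base out-sets in $W'\setminus W$. Add $W'$ to $W$, and reveal the $e$-marks.

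The test *succeeds* if $W'$ contains an $e$-marked vertex $z\in z_u+T$. In that case take the first such $z$, add $v$ to $I$, set $z_v=z$, and add $z+\Lambda_m$ to $W$. Properties 1–3 are preserved, since $z_u+\Lambda_n\subset B_u^+$ and $z+\Lambda_m\subset B_v^+$.

Before the test, the base out-sets outside $W$ and all bits with superscript $e$ are unrevealed. Given the past, they have their original independent laws. Lemma 10, translated by $z_u$, shows that the test succeeds with conditional probability at least $\beta$.

Each undirected edge of $\Gamma$ is tested at most once. We can therefore couple the exploration with $\mathbb Q_\beta$, one test at a time, so that the test of a Bernoulli-open edge always succeeds. At the end, every edge from $I$ to $\Gamma\setminus I$ has failed its test and is thus Bernoulli-closed. So $I$ contains the Bernoulli cluster of $U$ in $\Gamma$. Properties 1 and 2 give (a).

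For (b), take $U=\{u\}$ and require in addition that $\chi_f=1$ for all $f$ with tail in $B_u^+\cup B_v^+$. This event is independent of the exploration and has probability at least $c_1=(\eta/3)^{4d|\Lambda_{2n}|}$. On it, $x$ reaches every vertex of $B_u$, and every vertex of $B_v$ reaches $y$, using edges with tails in $B_\Gamma^+$. ∎

## 4. Proof of Theorem 2

Fix $\beta<1$ so close to $1$ that the following standard Peierls estimates hold for $\mathbb Q_\beta$ on $\mathbb Z^2$.

- (P1) Any two vertices of any lattice square are connected inside it with probability at least $1/2$.
- (P2) The rectangle $\{0,\dots,a\}\times\{0,\dots,b\}$ has a left–right crossing with probability at least $1-a2^{-b}$.

For (P1), a minimal separating cut with $\ell$ edges is a dual path or circuit within distance $O(\ell)$ of one of the two vertices. So there are $O(\ell^23^\ell)$ such cuts. For (P2), count closed dual paths from top to bottom.

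Take $n$ and $c_1$ from Proposition 11. Below, $p\ge p_0$, and the constants $c,C$ depend only on $d$ and $p_0$.

**Lemma 12.** *With probability at least $1-Ce^{-cr}$, the box $[0,4r]\times[0,r]^{d-1}$ contains an open directed path from $\{x_1=0\}$ to $\{x_1=4r\}$. The same holds for all images of this event under lattice symmetries.*

*Proof.* For large $r$, apply Proposition 11(a) and (P2) to
$$\Gamma=\{-1,\dots,\lceil4r/n\rceil+1\}\times\{2,\dots,\lfloor r/n\rfloor-2\}\times\{2\}^{d-2},$$
with $U$ and $V$ its left and right sides. A path in $B_\Gamma^+$ from $B_U$ to $B_V$ contains the required crossing. ∎

### The case $d=2$

Consider $[-2r,2r]\times[-2r,-r]$ and its three rotations about the origin. By Lemma 12, with probability at least $1-Ce^{-cr}$, all four rectangles have lengthwise crossings directed counterclockwise.

A final segment of each crossing and an initial segment of the next cross their common corner square in transverse directions. They therefore share a vertex. Switching paths at these four vertices gives a closed open walk $O_r$ in $\{r\le\|x\|_\infty\le2r\}$. Each of its four pieces stays in its own convex rectangle, so $O_r$ winds once around the origin.

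Every lattice path between $\Lambda_r$ and $\partial\Lambda_{2r}$ therefore meets $O_r$. If $x$ and $y$ are as in Theorem 2(a), then $x\to O_r$ and $O_r\to y$ inside $\Lambda_{2r}$. This proves (a).

Let $\mathcal G_r$ be the event that $O_r$ exists, $\Lambda_r\to\partial\Lambda_{4r}$ and $\partial\Lambda_{4r}\to\Lambda_r$. By Lemma 12, the event $\bigcap_{j\ge0}\mathcal G_{2^jr}$ has probability at least $1-Ce^{-cr}$. On this event, consecutive walks $O_{2^jr}$ and $O_{2^{j+1}r}$ are joined in both directions. So $O_r$ lies in an infinite strong cluster. If any of $\mathcal C^+(o),\mathcal C^-(o),\mathcal C^{\rm U}(o)$ meets $\partial\Lambda_{2r}$, it meets $O_r$ and is infinite. This proves (b).

### The case $d\ge3$

We make successive trials in disjoint layers, as Chayes, Chayes and Newman [7] did for Bernoulli percolation.

Let $\Gamma$ be $\partial\Lambda_R$ or $\{R\}\times\{-R',\dots,R'\}^{d-1}$. Since $d\ge3$, any two vertices of $\Gamma$ are linked by at most $2d$ moves, each within a two-dimensional square contained in $\Gamma$. For the second set, change one coordinate at a time. For $\partial\Lambda_R$, move each vertex $u$ to $(R,\dots,R)$ one coordinate at a time, changing last a coordinate with $|u_i|=R$. By (P1) and Harris's inequality for $\mathbb Q_\beta$, any two vertices are connected in $\Gamma$ with probability at least $4^{-d}$.

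Let $\varphi(x)$ be either $\|x\|_\infty$ or $x_1$. For $j\ge1$, define
$$D_j=\{x:|\varphi(x)-5jn|\le2n\},\qquad D_j^<=\{x:\varphi(x)<(5j-2)n\}.$$
In the first case, $D_j$ is the shell $B^+_{\partial\Lambda_{5j}}$. In the second, it is the slab $B^+_{\{5j\}\times\mathbb Z^{d-1}}$. With $c_0=c_14^{-d}$, Proposition 11(b) gives
$$\mathbb P_p\big(x\xrightarrow{D_j}y\big)\ge c_0\qquad\text{for $x\in D_j$ and $y$ in or adjacent to }D_j. \tag{2}$$
For slabs, the reverse Fatou lemma then gives, for the same $x$ and $y$,
$$\begin{aligned}\mathbb P_p\big(x\xrightarrow{D_j}z\text{ for infinitely many }z\big)&\ge c_0,\\ \mathbb P_p\big(z\xrightarrow{D_j}y\text{ for infinitely many }z\big)&\ge c_0.\end{aligned} \tag{3}$$

Let $\mathcal F_j$ be generated by the out-sets in $D_j^<$. The out-sets in $D_j$ are independent of $\mathcal F_j$ and measurable with respect to $\mathcal F_{j+1}$. For $x,y\in D_j^<$, define:

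- a *$j$-exit* of $x$ is a vertex $x'\in D_j$ with $x\xrightarrow{D_j^<}x'$;
- a *$j$-entrance* of $y$ is a vertex $y'\in D_j^<$, adjacent to $D_j$, with $y'\xrightarrow{D_j^<}y$.

If $x$ reaches the complement of $D_j^<$, it has a $j$-exit. If $y$ is reached from that complement, it has a $j$-entrance. The sets of exits and entrances are $\mathcal F_j$-measurable. When they are nonempty, let $x_j$ and $y_j$ be their first elements in a fixed enumeration of $\mathbb Z^d$.

*Proof of (a).* Use shells, and fix $x,y\in\Lambda_r$. At least $r/(5n)-2$ shells lie in $\Lambda_{2r}\setminus\Lambda_r$. Suppose that $x\to\partial\Lambda_{2r}$ and $\partial\Lambda_{2r}\to y$, but that $x$ does not reach $y$ inside $\Lambda_{2r}$. Then each of these shells satisfies the event
$$E_j=\{x_j\text{ and }y_j\text{ exist, and }x_j\xrightarrow{D_j}y_j\text{ fails}\}.$$
We have $E_j\in\mathcal F_{j+1}$, and $\mathbb P_p(E_j\mid\mathcal F_j)\le1-c_0$ by (2). The probability that all these events occur is at most $(1-c_0)^{r/(5n)-2}$. A union bound over $x,y$ gives (a).

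*Proof of (b).* Use slabs. By symmetry, at the cost of a factor $2d$, we may assume that the cluster meets $\{x_1=r\}$. At least $r/(5n)-2$ slabs lie between $o$ and this hyperplane.

If $\mathcal C^+(o)$ meets the hyperplane and is finite, then for each of these slabs the exit $x_j$ of $o$ exists and the first event in (3) fails for it. Successive conditioning gives the same exponential bound as in (a).

For $\mathcal C^-(o)$, use the entrances $y_j$ of $o$ and the second event in (3).

For $\mathcal C^{\rm U}(o)$, let $y_j$ instead be the first vertex of $D_j^<$ that is adjacent to $D_j$ and joined to $o$ by an undirected open path inside $D_j^<$. This choice is also $\mathcal F_j$-measurable. The second event in (3) for $y_j$ makes $\mathcal C^{\rm U}(o)$ infinite, so the same bound applies. ∎

## 5. Proofs of Theorem 1(b) and Corollary 3

*Proof of Theorem 1(b).* Let $p>p_c$ and $\mathcal I^\pm=\{x:|\mathcal C^\pm(x)|=\infty\}$. By ergodicity, $\mathcal I^+\ne\emptyset$ almost surely. Letting $r\to\infty$ in Theorem 2(a) shows that almost surely
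$$x\to y\qquad\text{for all }x\in\mathcal I^+,\ y\in\mathcal I^-. \tag{4}$$
By Theorem 2(b) for backward clusters,
$$\mathbb E_p|\mathcal C^+(x)\setminus\mathcal I^-|=\sum_y\mathbb P_p\big(x\in\mathcal C^-(y),\ |\mathcal C^-(y)|<\infty\big)\le1+\sum_{y\ne x}Ce^{-c\|x-y\|_\infty}<\infty .$$
So almost surely every infinite forward cluster is the union of $\mathcal I^-$ and a finite set. Hence $N^{\rm D}=1$.

By König's lemma there is an infinite self-avoiding open path. All its vertices lie in $\mathcal I^+$, and all but finitely many lie in $\mathcal I^-$. Thus $\mathcal I^+\cap\mathcal I^-$ is infinite. Its vertices are mutually reachable by (4), and it contains every infinite strong cluster. It is therefore the unique infinite strong cluster.

For $p<p_c$, all forward clusters, and hence all strong clusters, are almost surely finite. The remaining assertions follow. ∎

*Proof of Corollary 3.* For $*={\rm D}$ or ${\rm U}$, let $g_r(p)$ be the probability that $\mathcal C^+(o)$ or $\mathcal C^{\rm U}(o)$, respectively, meets $\partial\Lambda_r$. For $*={\rm S}$, let it be the probability that both $\mathcal C^+(o)$ and $\mathcal C^-(o)$ do. We have just shown that $\theta^{\rm S}(p)=\mathbb P_p(o\in\mathcal I^+\cap\mathcal I^-)$ for $p>p_c$. So in all three cases, Theorem 2(b) gives
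$$\sup_{[p_0,1]}|g_r-\theta^*|\le Ce^{-cr}\qquad\text{for each }p_0>p_c .$$
Each $g_r$ is continuous, and $\theta^{\rm D}=\theta^{\rm S}=0$ below $p_c$. This proves (a) for ${\rm D}$ and ${\rm S}$. For ${\rm B}$, continuity away from $p_c^{\rm B}$ follows from $N^{\rm B}\le1$ by the argument of van den Berg and Keane [17]. This implication is recorded in [9, §2.3].

For (b), we follow the method of [9]. Let $[a,b]\subset(p_c,1)$ contain no multiple of $1/(2d)$. On this interval, $g_{r+1}-g_r$ is a polynomial of degree at most $|\Lambda_{r+1}|$, with supremum norm at most $Ce^{-cr}$. Markov's inequality [4, Theorem 5.1.8] states that
$$\|P'\|_{[a,b]}\le\frac{2(\deg P)^2}{b-a}\|P\|_{[a,b]}$$
for every real polynomial $P$. Hence the series $\theta^*=g_1+\sum_r(g_{r+1}-g_r)$ can be differentiated term by term any number of times.

For (c), every vertex has at least $d+1$ out-neighbors, so one of them has a larger coordinate sum. Thus every $x\in\Lambda_r$ reaches $\partial\Lambda_{2r}$. By Lemma 12, with probability at least $1-Ce^{-cr}$, some $z\in\Lambda_r$ satisfies $\partial\Lambda_{2r}\to z$. On the event in Theorem 2(a), every vertex of $\Lambda_r$ then reaches $z$ inside $\Lambda_{2r}$. ∎

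**Remark (integer $k$).** One has $1<2dp_c<2$. Hence, together with [9], Theorem 1 gives all four uniqueness statements for every $k$-neighbor graph with integer $k$, in every dimension $d\ge2$.

The lower bound was proved in Section 2. The upper bound for $d=2$ is [8, Theorem 2.3]. For $d\ge3$, it follows from the preprint of Liu, Xiang and Zou [13]. Their Lemmas 2.1 and 2.2 bound the percolation probability of a permutation-invariant local law from below by that of a planar law. The probabilities $b_j$ that this planar out-set avoids $j$ given neighbors depend continuously on the original law near $\mu_{1/d}$. For $\mu_{1/d}$, they prove the strict inequalities $b_j<(9/20)^j$ for $1\le j\le4$ [13, §2.4]. These therefore persist for $\mu_p$ with $p$ slightly below $1/d$. Comparison with independent planar edges of density $11/20$, by Lemma 7, shows that such a $\mu_p$ percolates.

## References

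1. M. Aizenman, J. T. Chayes, L. Chayes, J. Fröhlich, L. Russo, *On a sharp transition from area law to perimeter law in a system of random surfaces*, Comm. Math. Phys. 92 (1983).
2. M. Aizenman, G. Grimmett, *Strict monotonicity for critical points in percolation and ferromagnetic models*, J. Stat. Phys. 63 (1991).
3. J. Bäumler, B. Jahnel, J. Köppl, B. Lodewijks, L. Reeves, A. Tóbiás, *Local criteria for global connectivity comparisons: beyond stochastic domination*, arXiv:2510.03934.
4. P. Borwein, T. Erdélyi, *Polynomials and Polynomial Inequalities*, Springer, 1995.
5. R. M. Burton, M. Keane, *Density and uniqueness in percolation*, Comm. Math. Phys. 121 (1989).
6. J. Campbell, A. Deane, A. Quas, *The Lightning Model*, arXiv:2101.09383.
7. J. T. Chayes, L. Chayes, C. M. Newman, *Bernoulli percolation above threshold: an invasion percolation analysis*, Ann. Probab. 15 (1987).
8. D. Coupier, B. Henry, B. Jahnel, J. Köppl, *The planar lattice two-neighbor graph percolates*, Ann. Probab., to appear; arXiv:2412.20781.
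9. D. Coupier, B. Henry, B. Jahnel, J. Köppl, *Uniqueness and full coverage in $k$-neighbor graphs*, arXiv preprint, November 2026.
10. G. R. Grimmett, J. M. Marstrand, *The supercritical phase of percolation is well behaved*, Proc. Roy. Soc. London A 430 (1990).
11. G. F. Italiano, L. Laura, F. Santaroni, *Finding strong bridges and strong articulation points in linear time*, Theoret. Comput. Sci. 447 (2012).
12. B. Jahnel, J. Köppl, B. Lodewijks, A. Tóbiás, *Percolation in lattice $k$-neighbor graphs*, J. Appl. Probab. 62 (2025).
13. J. Liu, K. Xiang, L. Zou, *Two-neighbor lattice percolation percolates in all dimensions*, arXiv:2610.38200.
14. Y. Liu, L. T. Rolla, Y. Shi, *Percolation on bidirected graphs*, arXiv:2610.28762.
15. C. McDiarmid, *General percolation and random graphs*, Adv. Appl. Probab. 13 (1981).
16. D. Reimer, *Proof of the van den Berg–Kesten conjecture*, Combin. Probab. Comput. 9 (2000).
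17. J. van den Berg, M. Keane, *On the continuity of the percolation probability function*, Contemp. Math. 26 (1984).
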